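# Generic weak mixing and dense exponential mixing in Sobolev norms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bianchini and Zizza proved that weak mixing is generic, and exponential mixing dense, in a $G_\delta$ set of planar divergence-free vector fields with the $L^1$ topology. We prove both statements in the norm topology of $L^q_tW^{1,p}_x$ and $C_tW^{1,p}_x$, for all finite $p,q$ and in every dimension $d\ge2$, on the torus and on the cube with no-slip boundary conditions. We also prove them in each fixed ball of $L^\infty_tBV_x$, a case they left open. The generic time-one map is moreover rigid and has zero entropy. The main tool is an exact realization theorem: every piecewise smooth, volume- and orientation-preserving rearrangement of the cube is the time-one map of a $W^{1,p}$ field, for each $p<\infty$.

## 1. Introduction

### Setting

Let $d\ge2$ and $K=(0,1)^d$, and let $\Omega$ be $K$ or $\mathbb T^d$. Fields on $K$ are extended by zero, and their derivatives are taken in $\mathbb R^d$. We write $W^{1,p}_\sigma$ for the divergence-free $W^{1,p}$ fields. On $K$ this includes the no-slip condition. Time runs over $\mathbb T=\mathbb R/\mathbb Z$.

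We use the following facts from DiPerna–Lions [DL] and Ambrosio [A].

- A divergence-free $b\in L^1_tBV_x$ has a unique regular Lagrangian flow $X_t$. The maps $X_t$ are measure-preserving bijections modulo null sets, continuous in measure in $t$.
- Bounded solutions of the continuity equation are unique and are transported by $X_t$.
- If such fields converge in $L^1_{t,x}$ to another such field, their flows converge in measure.

Put $T_b=X_1$. We say that $b$ has a dynamical property if $T_b$ has it.

A map $T$ has *finite order* if $T^n=\mathrm{id}$ a.e. for some $n\ge1$. It is *rigid* if $T^{n_k}\to\mathrm{id}$ in measure for some $n_k\to\infty$. It is *exponentially mixing* if for each $s\in(0,1]$ there are $C,\gamma>0$ such that

$$\Big|\int (f\circ T^n)\,g-\int f\int g\Big|\le Ce^{-\gamma n}\|f\|_{H^s}\|g\|_{H^s}\qquad(n\ge0,\ f,g\in H^s(\Omega)).\tag{1.1}$$

### Previous results

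The strongest genericity theorem for mixing of such flows that I know of is due to Bianchini and Zizza [BZ]. For $d=2$ they construct a $G_\delta$ set $\mathcal U\subset L^1_{t,x}$ that contains the divergence-free fields of $L^\infty_tBV_x$ and to which the flow extends continuously. In $\mathcal U$, ergodic and weakly mixing fields are residual, mixing fields are meagre, and exponentially mixing fields are dense. They sketch an extension to $d\ge3$.

Their approximating fields are discontinuous and are close only in $L^1$. They satisfy

$$\|\mathrm{TV}(b')\|_\infty\le C_1\|\mathrm{TV}(b)\|_\infty+C_2.$$

As explained in [BZ, §1.1], this loss prevents them from proving the theorem in a fixed $BV$ ball, as they had hoped. Zizza [Z] later gave a $BV$ field that is weakly mixing but not mixing.

For volume-preserving homeomorphisms, ergodicity is generic in the $C^0$ topology [OU] and in $W^{1,p}$ topologies with $0<p<1$ [AABT]. For non-Lipschitz Osgood fields, infinite topological entropy is generic [JM].

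Individual exponential mixers are also known. There are time-periodic examples in $W^{1,p}$ for $p<(3+\sqrt5)/2$ in all dimensions [EZ], a time-periodic Lipschitz example on $\mathbb T^2$ [ELM], and a smooth autonomous example on $\mathbb T^3$ [JZ].

### New results

Throughout, $d\ge2$ and $1\le p<\infty$.

**Theorem A (approximation in norm).** Let $b\in C(\mathbb T;W^{1,p}_\sigma)$ and $\varepsilon>0$. There are $b',b''\in C(\mathbb T;W^{1,p}_\sigma)$ with

$$\sup_t\|b'_t-b_t\|_{W^{1,p}}<\varepsilon,\qquad \sup_t\|b''_t-b_t\|_{W^{1,p}}<\varepsilon,$$

such that $T_{b'}$ is exponentially mixing and $T_{b''}$ has finite order.

**Theorem B (genericity).** Let $\mathcal X$ be one of the following complete metric spaces.

1. The space $C(\mathbb T;W^{1,p}_\sigma)$, or $L^q(\mathbb T;W^{1,p}_\sigma)$ with $1\le q<\infty$, with its norm.
2. The set of divergence-free $b\in L^1_{t,x}$ with $\operatorname{ess\,sup}_t\|Db_t\|_p\le M$, with the $L^1_{t,x}$ metric. Here $M>0$ is arbitrary, and for $p=1$ the norm is the total variation.

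Then the exponentially mixing fields and the fields of finite order are both dense in $\mathcal X$. The ergodic fields, the weakly mixing fields and the rigid fields each form a dense $G_\delta$. In particular, a generic field is weakly mixing, is not mixing, and has zero metric entropy.

**Theorem C (exact realization).** Let $g:K\to K$ be a bijection modulo null sets. Suppose $K$ is partitioned into finitely many Lipschitz domains, on each of which $g$ is injective and $C^3$, with bounded derivatives up to order three and $\det Dg=1$. Then $g=T_b$ for some no-slip field $b\in C(\mathbb T;W^{1,p}_\sigma)$.

Theorem B replaces the $L^1$ topology of [BZ] by any Sobolev norm $W^{1,p}$ with $p<\infty$. It needs no auxiliary set $\mathcal U$ and holds in all dimensions. Case 2 with $p=1$ is the statement hoped for in [BZ].

Theorem C applies to the classical baker's map. Elgindi and Zlatoš remarked that fields generating this map seem to be no more regular than $BV$ [EZ, §2.1].

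Theorem C fails for $p=\infty$, because Lipschitz flows are continuous. So does the finite-order part of Theorem A on the cube: by Newman's theorem [N], a finite-order homeomorphism of $\mathbb R^d$ that is the identity on an open set is the identity. We make no claim about generic weak mixing for $p=\infty$. As in [BZ], mixing rates refer to integer times and depend on the field.

### Method

In §3 we collapse a disc to a point, act by a Lipschitz flow, and undo the collapse. This makes the fluid slide discontinuously along the disc. That Sobolev flows can collapse a segment was shown in [ACM]. Commutators of slides give exact permutations of cubes, and Beneš's switching networks [Be] bound their cost (§4). This leads to Theorem C (§5).

In §6 we perturb a smooth map on a few levels of a Rokhlin tower, so that its return map becomes an exchange of dyadic cubes. Inserting rotations to stop the growth of the derivative is an idea of Mañé and Bochi [Bo]; see [AB] for $L^p$ cocycles. Section 7 is a variant of Lax's periodic approximation [L]. The use of baker's maps and Markov chains in §8 follows [BZ]. The category argument is that of Halmos [H].

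## 2. The cost of a map

Sets and maps are considered modulo null sets, and products of maps are compositions. Constants may depend on $d$ and $p$. A dyadic cube of *generation* $n\ge0$ is $Q=2^{-n}(z+K)$ with $z\in\mathbb Z^d$. Its side is $\ell(Q)$, and $\lambda Q$ is its concentric dilate. A *permutation of cubes* acts by translations on finitely many equal cubes and is the identity elsewhere.

For a bounded measurable set $E\subset\mathbb R^d$, consider the divergence-free fields $v\in C([0,1];W^{1,p}(\mathbb R^d))$ that vanish outside $E$ and at $t=0,1$. Let $G(E)$ be the set of their time-one maps. The *cost* of $\phi\in G(E)$ is

$$[\phi]_E=\inf\Big\{\sup_t\|\nabla v_t\|_{L^p}: v\text{ as above},\ T_v=\phi\Big\}.$$

Vanishing at $t=0,1$ can always be arranged by reparametrizing time, at the price of a factor $2$. Let $G(\mathbb R^d)$ be the union of all the $G(E)$.

**Lemma 2.1.**

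(a) $G(E)$ is a group of maps equal to the identity outside $E$. Moreover $[\phi^{-1}]_E=[\phi]_E$ and $[\phi\psi]_E\le[\phi]_E+[\psi]_E$.

(b) If $\sum[\phi_n]_E<\infty$, then $\phi_n\cdots\phi_1$ and $\phi_1\cdots\phi_n$ converge in measure to elements of $G(E)$ of cost at most $\sum[\phi_n]_E$.

(c) Let $E_i\subset E$ be countably many disjoint sets, and let $\phi_i\in G(E_i)$ satisfy $\sum[\phi_i]_{E_i}^p<\infty$. Their product $\phi$ lies in $G(E)$, and $[\phi]_E^p\le\sum[\phi_i]_{E_i}^p$.

(d) Conjugation by a smooth volume-preserving diffeomorphism $h$ of $\mathbb R^d$ maps $G(E)$ onto $G(hE)$. The same holds for $h(x)=x_0+\ell x$, and then costs are multiplied by $\ell^{d/p}$.

*Proof.* A bounded function vanishing on $E$ is a stationary solution of the continuity equation. Hence the flow is the identity outside $E$. For the rest of (a), reverse time, or concatenate two fields on time intervals with lengths proportional to their norms.

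For (b), choose fields generating $\phi_n$ with nearly optimal norms $c_n$. Choose $c_n'\ge c_n$ with $c_n/c_n'\to0$ and with $\sum c_n'$ arbitrarily close to $\sum c_n$. Run the $n$-th field on an interval of length $c_n'/\sum c_j'$. The concatenated field is continuous up to $t=1$ and has norm at most $\sum c_j'$. Its time-one map is $\lim\phi_n\cdots\phi_1$. Taking inverses gives the other order.

For (c), add the fields. The glued flows form a regular Lagrangian flow of the sum, and this flow is unique. For (d), push the field forward. ∎

We will cut off fields as follows. If $v$ is $C^1$ and divergence-free on a ball centred at $0$, then $v_i=\sum_j\partial_j\omega_{ij}$, where

$$\omega_{ij}(x)=\int_0^1s^{d-2}\big(v_i(sx)x_j-v_j(sx)x_i\big)\,ds.$$

For a smooth $\zeta$ compactly supported in the ball, the field

$$\operatorname{div}(\zeta\omega)=\zeta v+\omega\nabla\zeta\tag{2.1}$$

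is $C^1$ and divergence-free. It equals $v$ in the interior of $\{\zeta=1\}$.

**Lemma 2.2.** For every $\Lambda$ there are $\lambda,C,\eta>0$ with the following property. Suppose $f\in C^3(B_{3d};\mathbb R^d)$ satisfies

$$\det Df=1,\qquad |f(0)|+\|Df(0)\|\le\Lambda,\qquad \|D^2f\|_\infty+\|D^3f\|_\infty\le\eta.$$

Then some $\psi\in G(B_\lambda)$ of cost at most $C$ equals $f$ on $B_d$.

*Proof.* Write $f=f(0)+Df(0)h$. The volume-preserving maps $h_t(x)=h(tx)/t$ join the identity to $h$. For small $\eta$ they are injective, with $h_t(B_d)\subset B_{3d/2}$ and $h_t(B_{3d})\supset B_{2d}$. Since

$$\partial_th_t(x)=\int_0^1sD^2h(stx)[x,x]\,ds,$$

their divergence-free generator is bounded in $C^1(B_{2d})$. Cut it off by (2.1), with $\zeta=1$ on $B_{3d/2}$.

By polar decomposition, the affine factor is joined to the identity by volume-preserving affine maps, with speed bounded in terms of $\Lambda$. Cut off this isotopy outside a large ball, and concatenate the two flows. ∎

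## 3. Exact permutations of cubes

**Lemma 3.1 (slides).** Let $H$ be a half-space, $a$ a vector parallel to $\partial H$, and $A$ a bounded set. Some $F\in G(\mathbb R^d)$ is the identity outside $H$ and satisfies $F(z)=z+a$ on $A\cap H$.

*Proof.* Write $z=(x,y)\in\mathbb R^{d-1}\times\mathbb R$. By Lemma 2.1(d), it suffices to treat $H=\{y>0\}$, $A=B_r$ and $a=se_1$ for all $|s|\le r$, with a single $r>0$.

*The collapse.* Take $0\le\zeta\in C_c^\infty(B_R)$ equal to $1$ near $\{|x|\le1,|y|\le2^d\}$. Let $f$ be the time-one map of the divergence-free field

$$(\log2)\sum_{i<d}\big(-\partial_y(x_iy\zeta)\,e_i+\partial_{x_i}(x_iy\zeta)\,e_d\big).$$

Then $f(x,y)=(x/2,2^{d-1}y)$ for $|x|,|y|\le1$. Also, $f$ preserves the positive $y$-axis and does not decrease $y$ on it.

The map $f_k(z)=2^{-k}f(2^kz)$ has cost $O(2^{-kd/p})$. Therefore

$$\Phi=\lim_k f_{k-1}\cdots f_0=\lim_k2^{-k}\Psi^k,\qquad\text{where }\Psi=2f,$$

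belongs to $G(B_R)$.

On the positive $y$-axis, $\Psi$ at least doubles $y$. By continuity there are $n$ and $\rho\in(0,1)$ such that $\Psi^n$ maps $\{|x|\le\rho,\ 2^{-d}\le y\le1\}$ outside $\overline{B_R}$. Outside that ball $\Psi(z)=2z$, so $\Phi=2^{-n}\Psi^n$ on this set.

Let $\Sigma=\{|x|<\rho,\ 0<y<1\}$. For $(x,y)\in\Sigma$ we have $\Psi(x,2^{-d}y)=(x,y)$. Hence the sequence defining $\Phi$ is eventually constant on each set $\Sigma\cap\{y>\epsilon\}$. It follows that $\Phi|_\Sigma$ is a smooth volume-preserving embedding into $\mathbb R^d\setminus\{0\}$, and

$$\Phi(x,2^{-d}y)=\tfrac12\Phi(x,y)\qquad\text{on }\Sigma.\tag{3.1}$$

*The slide.* Choose $h\in C_c^\infty(\{|x|<\rho\})$ equal to $1$ near $0$. Choose a smooth $\eta$ equal to $1$ on $[0,\frac12]$ and to $0$ near $1$. On $\Sigma$ put

$$w=\partial_y\big(y\eta(y)h(x)\big)e_1-\partial_{x_1}\big(y\eta(y)h(x)\big)e_d.$$

This field is divergence-free, its flow $w^s$ preserves $\Sigma$, and $w=e_1$ near the origin. For $y<\frac12$ it equals $he_1-y\,\partial_1h\,e_d$, which is invariant under $(x,y)\mapsto(x,2^{-d}y)$.

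Let $W=\Phi_*w$ on the open set $\Phi(\Sigma)$, and $W=0$ elsewhere. By (3.1), the set $\Phi(\Sigma\cap\operatorname{supp}w)\cup\{0\}$ is compact. So $W$ is smooth away from $0$. By (3.1) and the invariance of $w$,

$$W(\xi/2)=W(\xi)/2\qquad\text{for }\xi\in\Phi(\Sigma\cap\{y<\tfrac12\}).$$

Thus $\nabla W$ is bounded and $W(\xi)\to0$ as $\xi\to0$. So $W$ is a compactly supported, divergence-free Lipschitz field, and its flow maps $W^s$ lie in $G(\mathbb R^d)$.

The map $F=\Phi^{-1}W^s\Phi$ belongs to $G(\mathbb R^d)$. It equals $w^s$ on $\Sigma$ and the identity elsewhere, so it has the required properties for small $r$. ∎

**Lemma 3.2.** Let $O$ be a bounded connected open set. Every permutation of dyadic cubes whose closures lie in $O$ belongs to $G(O)$.

*Proof.* We use a classical identity for permutations, which is checked point by point. Suppose the bijection $F_i$ is the identity outside $S_i$, for $i=1,2$. Put $A=S_1\cap S_2$, and suppose $F_iA\cap A=\emptyset$ for both $i$. Then $F_1F_2F_1^{-1}F_2^{-1}$ is the 3-cycle

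$$a\mapsto F_1a\mapsto F_2a\mapsto a\qquad(a\in A),\tag{3.2}$$

and is the identity elsewhere.

*Step 1: one 3-cycle of cubes.* Call a bounded set $A$ *removable* if, for each ball $B\supset A$, some $\gamma\in G(\mathbb R^d)$ is the identity on $B\setminus A$ and maps $A$ outside $B$.

The lens $\{|x|^2-1<y<0\}$ is removable. To see this, apply (3.2) with $S_1=\{y<0\}$ and $S_2=\{y>|x|^2-1\}$. Take for $F_1$ a slide by a long vector. Take for $F_2$ a long slide of $\{y>0\}$, conjugated by $(x,y)\mapsto(x,y+|x|^2-1)$.

Now let $A$ be removable, $H$ a half-space, and $B\supset A$ a ball. Choose a slide $F_1$ that translates $A\cap H$ out of $B$. It is the identity outside $S_1=H\cap B'$, for any large ball $B'\supset B$. Let $F_2$ remove $A$ from $B'$, and take $S_2=A\cup(\mathbb R^d\setminus B')$. By (3.2), $A\cap H$ is removable, by maps that are translations on $A\cap H$.

After finitely many such steps, a small cube $A$ in the lens is removable by maps that translate it. Repeat the step once more with $H\supset A$. Now both $F_1$ and $F_2$ translate $A$. So $G(\mathbb R^d)$ contains a cyclic permutation of three cubes with disjoint closures. After scaling, they are unit cubes with centres $\mathbf a=(a_1,a_2,a_3)$.

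*Step 2: moving the 3-cycle.* Assume $0\in O$. The set $\mathcal C$ of triples of distinct points of $O$ is open, and it is connected because $d\ge2$. Fix a compact $\mathcal C_0\subset\mathcal C$. We claim that, for all small $s$, the 3-cycle of cubes of side $s$ centred at any triple of $\mathcal C_0$ lies in $G(O)$.

By scaling, this holds for the triple $s\mathbf a$. Move that triple along $t\mathbf a$, $s\le t\le s_1$, with $s_1$ small and fixed. Then move it to the given triple along a path in a fixed compact subset of $\mathcal C$. For small $s$, the three closed cubes stay disjoint and inside $O$. By (2.1), their motion extends to an incompressible isotopy supported in $O$. Conjugating by it proves the claim.

*Step 3: transpositions.* It remains to exchange two dyadic cubes of side $\ell$ with closures in $O$. Subdivide both into very small dyadic cubes. By Step 2, $G(O)$ contains every 3-cycle of small cubes whose centres are mutually at least $\ell/10$ apart. These 3-cycles generate a transitive group, and a transitive group generated by 3-cycles is the alternating group. The required exchange is a product of an even number of transpositions of small cubes, so it lies in $G(O)$. ∎

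## 4. Exchanges of infinitely many cubes

A partition $\mathcal P$ of a bounded set into dyadic cubes is *tame* if

$$\sum_{Q\in\mathcal P}|Q|\,\ell(Q)^{-\alpha}<\infty\quad\text{for some }\alpha>0.$$

Equivalently, its cubes of side less than $r$ have total measure $O(r^\beta)$ for some $\beta>0$. The common refinement of two tame partitions is tame. A bounded set whose boundary lies in finitely many compact Lipschitz hypersurfaces has a tame partition, given by its maximal dyadic cubes.

A *tame exchange* is a bijection that translates each cube of a tame partition onto a dyadic cube.

Let $S$ be a measure-preserving bijection of a finite union of generation-$k$ cubes. For $n\ge k$, call a generation-$n$ cube *bad* if $S$ does not translate it onto a dyadic cube. Let $t_n(S)$ be the total measure of these bad cubes. Then $t_n(S)$ is nonincreasing in $n$, and

$$t_n(S^{-1})=t_n(S),\qquad t_n(SS')\le t_n(S)+t_n(S').$$

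The map $S$ is a tame exchange exactly when $t_n(S)$ decays exponentially.

**Proposition 4.1.** Every tame exchange $S$ of a generation-$k$ cube $Q$ belongs to $G(Q)$, and

$$[S]_Q\le C\sum_{n\ge k}(n-k+1)^2\,t_n(S)^{1/p}.\tag{4.1}$$

*Proof.* By scaling, take $Q=K$. For $\lambda\in\{1,3\}$ consider the statement

$(H_\lambda)$: every permutation of the generation-2 cubes of $K$ lies in $G(\lambda K)$.

Lemma 3.2 gives $(H_3)$. Steps 1 and 2 show that $(H_\lambda)$ implies (4.1) with $[S]_{\lambda K}$ on the left. Step 3 then proves $(H_1)$.

*Step 1: a permutation of the generation-$n$ cubes costs at most $Cn^2$.* Call a map a *layer* if it permutes the grandchildren inside each cube $P$ of one generation. The cubes $P$ split into $3^d$ families, in each of which the cubes $3P$ are disjoint. By $(H_\lambda)$ and Lemma 2.1, every layer has cost at most $C$.

Label the generation-$n$ cubes by their dyadic addresses, which are words of length $n$ in $\mathcal A=\{0,1\}^d$. Exchanging the letters in positions $i$ and $i+1$ is a layer. So is any permutation that changes only the last letter. Hence a permutation that changes only the $i$-th letter is a product of at most $2n$ layers.

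Any permutation of a finite product $\mathcal A\times\mathcal B$ is a product of three permutations, changing only the first, the second, and the first coordinate respectively. Indeed, join the initial and final $\mathcal B$-coordinates of each element by an edge. This gives an $|\mathcal A|$-regular bipartite multigraph. By König's theorem it has a proper edge colouring by $\mathcal A$. Use the colour as the intermediate first coordinate.

By induction, every permutation of $\mathcal A^n$ is a product of $2n-1$ permutations that change only the positions $1,2,\dots,n,\dots,2,1$ respectively. This proves Step 1.

*Step 2: gathering the bad cubes.* Assume $S\ne\mathrm{id}$ and put $t_n=t_n(S)$. Let $R_n$ be the smallest cube $(0,2^{-j})^d$ of measure at least $t_n$, or the empty set if $t_n=0$. Then $R_0=K$, the $R_n$ decrease, and $|R_n|\le2^dt_n$. Each $R_n$ is a union of generation-$n$ cubes.

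Starting from $S_0=S$, we construct $S_n=a_n'S_{n-1}a_n$, equal to the identity outside $R_n$. Here $a_n$ and $a_n'$ permute the generation-$n$ cubes of $R_{n-1}$.

The earlier permutations do not change $t_n$. So the bad generation-$n$ cubes of $S_{n-1}$ have total measure $t_n$, and they lie in $R_{n-1}$. Choose $a_n$ so that $a_nR_n$ contains them. Then $S_{n-1}a_n$ translates each generation-$n$ cube outside $R_n$ onto a dyadic cube. Choose $a_n'$ to send these cubes back.

By Step 1 and scaling, $a_n$ and $a_n'$ cost at most $Cn^2t_{n-1}^{1/p}$. Since $S_n\to\mathrm{id}$ in measure, Lemma 2.1(b) gives the estimate.

*Step 3: the boundary.* Let $W_k=\{x\in K:\operatorname{dist}(x,\partial K)<2^{-k}\}$ and $L_k=W_k\setminus W_{k+1}$. Let $P_0=(\frac14,\frac12)^d$. Then $3P_0\subset K$ and $P_0\cap W_2=\emptyset$.

First, a tame exchange $S$ that is the identity on some $W_j$, $j\ge2$, lies in $G(K)$. Take $n\ge j$ with $t_n(S)\le|P_0|$. As in Step 2, there are permutations $a,a'$ of the generation-$n$ cubes of $K\setminus W_j$ such that $a'Sa$ is the identity outside $P_0$. Then $a'Sa\in G(3P_0)$ by the case $\lambda=3$, and $a,a'\in G(K)$ by Lemma 3.2.

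Next we move boundary layers into the interior. Fix an integer $c$ with $d2^{-c}\le2^{-d}$. Let $P\subset W_k$ be a cube of generation $k\ge2$. Then $P\cap L_k$ contains a child of $P$, while $|P\cap W_{k+c}|\le2^{-d}|P|$. Hence there is a permutation $\sigma_k$ of generation-$(k+c+2)$ cubes that preserves each such $P$, is the identity outside $L_k\cup L_{k+c}\cup L_{k+c+1}$, and satisfies

$$\sigma_k(L_{k+c}\cup L_{k+c+1})\subset L_k.$$

Its restriction to $P$ lies in $G(3P\cap K)$ by Lemma 3.2. Up to scaling and translation, only finitely many configurations occur. Splitting into $3^d$ families again gives $[\sigma_k]_K\le C|W_k|^{1/p}\le C2^{-k/p}$.

For $2\le j\le c+2$, put $k_i=j+i(c+1)$ and define

$$A_j=\bigcup_{i\ge0}L_{k_i+c},\qquad \Theta_j=\lim_i\sigma_{k_0}\sigma_{k_1}\cdots\sigma_{k_i}\in G(K).$$

The sets $A_j$ partition $W_{c+2}$. A point of $L_{k_i+c}$ is fixed by the factors of index greater than $i$. The remaining factors move it successively into $L_{k_i},L_{k_{i-1}},\dots,L_j$. Thus $\Theta_jA_j\subset L_j$.

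The map $\Theta_j$ is the identity on $P_0$. It is a tame exchange, because on $L_k$ only the factors with $k_i\le k$ act, and these permute the cubes of generation $k+c+2$.

Finally, let $\tau$ exchange $P_0$ with another generation-2 cube $P_1$. It is a product of exchanges of subsets of $P_1$ with their translates in $P_0$: one for $P_1\setminus W_{c+2}$, and one, $\tau_j$, for each $P_1\cap A_j$. The first lies in $G(K)$ by Lemma 3.2. The map $\Theta_j\tau_j\Theta_j^{-1}$ is a tame exchange equal to the identity outside $L_j\cup P_0$, so it also lies in $G(K)$. Hence $\tau\in G(K)$. These transpositions generate all permutations, which proves $(H_1)$. ∎

## 5. Straightening smooth maps

Call $g:E\to\mathbb R^d$ *piecewise tame* if there is a tame partition of $E$ such that, on each cube, $g$ is injective and $C^3$ with $\det Dg=1$, and its derivatives of orders one to three are bounded uniformly over the cubes. Call $g$ *tame* if it is also injective on $E$ modulo null sets.

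Compositions and inverses of tame maps are tame. To see this, let $\rho_g(x)$ be the distance from $x$ to the boundary of its cube. For small $\alpha>0$,

$$|\{\rho_g<r\}|\le\sum_Q|Q|\big(2dr/\ell(Q)\big)^\alpha\le Cr^\alpha.$$

Let $L$ bound $Dg$ and $(Dg)^{-1}$. The ball about $x$ of radius $\min(\rho_g(x),\rho_h(gx)/L)$ lies in one cube of $g$ and is mapped into one cube of $h$. The ball about $gx$ of radius $\rho_g(x)/L$ lies in the image of one cube. Since $g$ preserves measure, the maximal dyadic cubes with these respective properties give tame partitions for $hg$ and $g^{-1}$.

**Proposition 5.1.** For every $L\ge2$ there is $C_L$ with the following property. Let $g:E\to\mathbb R^d$ be piecewise tame with partition $\mathcal P$, and suppose $\|Dg\|\le L$. Then there is $\phi\in G(E)$, preserving each cube of $\mathcal P$, such that

$$[\phi]_E\le C_L|E|^{1/p}$$

and $g\phi$ translates each cube of a tame refinement of $\mathcal P$ onto a dyadic cube.

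The constant does not depend on $\mathcal P$ or on the higher derivatives of $g$. This is essential in §6.

*Proof.* Call $(Q,g)$ *admissible* if $g$ is injective and $C^3$ on the dyadic cube $Q$, with

$$\det Dg=1,\qquad\|Dg\|\le L,\qquad \ell(Q)\|D^2g\|_\infty+\ell(Q)^2\|D^3g\|_\infty\le1.$$

After subdividing the large cubes of $\mathcal P$, all its cubes are admissible. In the rest of the proof, constants depend only on $L,d,p$.

*The basic step.* We claim there is a dyadic number $s\in(0,1)$ with the following property. For each admissible $(Q,g)$ there are $\phi_Q\in G(Q)$, of cost at most $C|Q|^{1/p}$, and a partition of $Q$ into:

- one *finished* cube of side $s\ell(Q)$, which $g\phi_Q$ translates onto a dyadic cube;
- cubes $Q_i$ such that each $(Q_i,g\phi_Q)$ is admissible and

$$\sum_i|Q_i|\ell(Q_i)^{-1/2}\le C|Q|\ell(Q)^{-1/2}.\tag{5.1}$$

By scaling, take $Q=K$. Let $A$ be the derivative of $g$ at the centre. Write $A^{-2}=O_1\Delta O_2$, with $O_1,O_2\in SO(d)$ and $\Delta$ positive diagonal. Let $\Pi\in SO(d)$ be a signed permutation matrix of a $d$-cycle. Since $\det\Delta=1$, we have $(\Delta\Pi)^d=\pm I$. Put $R=O_2^{-1}\Pi O_1^{-1}$. Then $(A^{-2}R)^{2d}=I$, and by conjugation $(A^{-1}RA^{-1})^{2d}=I$.

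Define $M_0=I$, with $M_{j+1}=A^{-1}M_j$ for even $j$ and $M_{j+1}=A^{-1}RM_j$ for odd $j$. Then

$$M_1=A^{-1},\qquad M_{4d}=I,\qquad AM_{j+1}M_j^{-1}\in SO(d).\tag{5.2}$$

Choose dyadic cubes $P_j$, $j\in\mathbb Z/4d$, with side $s$ and centres $z_j$. Place them within $O(s)$ of the centre of $K$, with the balls $B(z_j,\lambda s)$ disjoint. The constant $\lambda$ is supplied below by Lemma 2.2 and does not depend on $s$. Put

$$f_j(x)=z_j+M_j(x-z_j)\quad(j\ne1),\qquad f_1=g^{-1}\tau,$$

where $\tau$ translates $P_1$ onto a dyadic cube whose closure contains $g(z_1)$.

The inverse $g^{-1}$ is defined on a ball of fixed radius about $g(z_1)$, with bounded derivatives up to order three. So the maps $x\mapsto(f_j(z_j+sx)-z_j)/s$ have bounded value and derivative at $0$. Their second and third derivatives are $O(s)$. For small $s$, Lemma 2.2 gives $\psi\in G(K)$ of bounded cost, acting separately in the balls $B(z_j,\lambda s)$, with $\psi=f_j$ on $P_j$.

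Let $\pi$ be the cyclic permutation $P_j\to P_{j+1}$, and set $\phi_Q=\psi\pi\psi^{-1}$. Once $s$ is fixed, Lemma 3.2 bounds its cost, since there are only finitely many possible $\pi$.

The map $\phi_Q$ is the identity outside the sets $f_j(P_j)$. On $f_0(P_0)=P_0$ we have $g\phi_Q=\tau\pi$, so $P_0$ is finished. On the other sets $f_j(P_j)$,

$$D(g\phi_Q)=AM_{j+1}M_j^{-1}+O(s).$$

By (5.2), this has norm at most $2\le L$ for small $s$. The second and third derivatives are bounded.

Partition each $f_j(P_j)$ with $j\neq0$, and the complement of all the $f_j(P_j)$, into maximal dyadic cubes of side at most a small constant. These cubes are admissible. Those of side less than $r$ lie within $Cr$ of the boundaries of the pieces, so they have total measure at most $Cr$. This gives (5.1) and proves the claim.

*Iteration.* The unfinished cubes have total measure $(1-s^d)|Q|$. By Hölder's inequality and (5.1),

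$$\sum_i|Q_i|\ell(Q_i)^{-\alpha}\le\theta\,|Q|\ell(Q)^{-\alpha},\qquad\theta=C^{2\alpha}(1-s^d)^{1-2\alpha}.$$

Fix $\alpha>0$ so small that $\theta<1$ and $\sum_{\mathcal P}|Q|\ell(Q)^{-\alpha}<\infty$.

Apply the basic step in every cube of $\mathcal P$ to obtain $\phi_1$. Apply it to $g\phi_1$ in every unfinished cube to obtain $\phi_2$, and continue. By Lemma 2.1(c),

$$[\phi_n]_E\le C\big((1-s^d)^{n-1}|E|\big)^{1/p}.$$

So $\phi=\lim\phi_1\cdots\phi_n$ has the stated cost. Almost every point lies in a finished cube, and all later factors are the identity on that cube. The finished cubes $P$ form a tame partition, because

$$\sum_P|P|\ell(P)^{-\alpha}\le s^{d-\alpha}\sum_{n\ge0}\theta^n\sum_{Q\in\mathcal P}|Q|\ell(Q)^{-\alpha}<\infty.\qquad∎$$

**Proof of Theorem C.** The map $g$ is tame. By Proposition 5.1, $g\phi$ is a tame exchange of $K$ for some $\phi\in G(K)$. By Proposition 4.1, $g\phi\in G(K)$. Hence $g\in G(K)$. ∎

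## 6. Reduction to a tower over a tame exchange

We identify $\mathbb T^d$ with $K$ modulo null sets. A finite union of dyadic cubes is *face-connected* if, for all large $k$, its generation-$k$ cubes form a connected graph under the relation of sharing a face.

**Proposition 6.1.** Let $T$ be a smooth diffeomorphism of $\overline\Omega$ with $\det DT=1$, whose periodic points form a null set. Let $\varepsilon>0$. There are $\phi\in G(K)$ and a face-connected finite union $Y$ of dyadic cubes, with $[\phi]_K<\varepsilon$ and $|Y|<\varepsilon$, such that $T_1=T\phi$ has the following properties.

1. The map $T_1$ is tame, and almost every orbit meets $Y$.
2. The first return time $r$ to $Y$ is bounded by some $N$. It is constant on the cubes of a tame partition, and equals $1$ on a set of positive measure.
3. The first return map $S:Y\to Y$ is a tame exchange.

*Proof.* For $A\in SL_d(\mathbb R)$ let $\kappa(A)=\|A\|\|A^{-1}\|$, so that $\|A\|\le\kappa(A)$. Given $A,A'\in SL_d(\mathbb R)$, there is $R\in SO(d)$ with

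$$\kappa(ARA')\le\max\{\kappa(A),\kappa(A')\}.\tag{6.1}$$

Indeed, choose $R$ to pair the singular values of $A$, in decreasing order, with those of $A'$, in increasing order. A ratio of two of the products is then a ratio for $A$ times a ratio for $A'$, and one of these factors is at most $1$.

Choose $m$ with $C_2m^{-1/p}<\varepsilon/2$, where $C_L$ is the constant of Proposition 5.1. Put

$$L=1+\max_{i\le m}\sup\kappa(DT^i).$$

Choose $\eta\in(0,\varepsilon)$ with $C_L\eta^{1/p}<\varepsilon/2$.

*The base.* Take $N>4/\eta$. By Rokhlin's lemma [H], there is a set $A$ such that $A,TA,\dots,T^{N-1}A$ are disjoint and cover all but measure $\eta/8$. Approximate $A$ by a finite union $A'$ of open dyadic cubes. We can arrange that both $A'$ and the compact set $\overline\Omega\setminus\bigcup_{j<N}T^jA'$ have measure less than $\eta/4$.

Add to $A'$ finitely many cubes, of total measure less than $\eta/2$, whose closures cover this compact set. Then add small cubes and thin corridors. We obtain a face-connected $Y$ with

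$$|Y|<\eta,\qquad |Y\cap T^{-1}Y|>0,\qquad\bigcup_{j<N}T^jY=\Omega.$$

The first return time $r$ of $T$ to $Y$ is at most $N$. The *levels*

$$Y_{n,j}=T^j\{x\in Y:r(x)=n\},\qquad0\le j<n\le N,$$

partition $\Omega$. Their boundaries lie in finitely many smooth images of faces of cubes. So they have tame partitions, and the powers of $T$ are tame on them.

*Rotations.* Fix $n$. For the multiples $j$ of $m$ in $[0,n)$, we define tame maps $h_j:Y_{n,j}\to Y$ by downward induction. For the largest such $j$, let $h_j=T^{n-j}$.

Suppose $h_j$ is defined and $j>0$. Take a tame partition for $h_j$ into very small cubes $Q$, with centres $y_Q$. Let $R_Q$ be given by (6.1) for the matrices $Dh_j(y_Q)$ and $DT^m(T^{-m}y_Q)$.

Apply Proposition 5.1 to the piecewise tame map equal to $y\mapsto R_Q^{-1}y$ on $Q$. We obtain $\phi_{n,j}\in G(Y_{n,j})$, of cost at most $C_2|Y_{n,j}|^{1/p}$. It is tame, preserves each $Q$, and has derivative $R_Q$ almost everywhere on $Q$. Set

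$$h_{j-m}=h_j\,\phi_{n,j}\,T^m.$$

If $y=T^mx\in Q$, then

$$Dh_{j-m}(x)=Dh_j(\phi_{n,j}y)\,R_Q\,DT^m(T^{-m}y).$$

Both $y$ and $\phi_{n,j}y$ lie in $Q$, and second derivatives are uniformly bounded. If the cubes are small enough, (6.1) therefore gives

$$\sup\kappa(Dh_{j-m})\le\max\{\sup\kappa(Dh_j),\,L-1\}+1/N.$$

There are fewer than $N$ steps, so $\|Dh_0\|\le L$.

*The return map.* Proposition 5.1 gives $\phi_{n,0}\in G(Y_{n,0})$, of cost at most $C_L|Y_{n,0}|^{1/p}$, such that $h_0\phi_{n,0}$ is a tame exchange. The map $\phi_{n,0}=h_0^{-1}(h_0\phi_{n,0})$ is tame.

Let $\phi$ be the product of all the $\phi_{n,j}$. It is tame and preserves each level. So $T_1=T\phi$ has return time $r$, and its return map on $Y_{n,0}$ is $h_0\phi_{n,0}$. The levels whose index $j$ is a positive multiple of $m$ have total measure at most $1/m$. Hence

$$[\phi]_K\le C_2m^{-1/p}+C_L|Y|^{1/p}<\varepsilon.\qquad∎$$

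In the next two sections, $T_1,Y,r,N,S$ are as in Proposition 6.1. For any $\chi\in G(Y)$, the map $\chi T_1$ has return time $r$ and return map $\chi S$, and almost all its orbits meet $Y$. For large $k$, let $\delta=2^{-k}$, and let $\mathcal Q$ be the set of generation-$k$ cubes of $Y$.

## 7. Finite order

**Proposition 7.1.** There are $\chi\in G(Y)$ of arbitrarily small cost such that $\chi T_1$ has finite order.

*Proof.* Since $r$ is bounded, it suffices to make $\chi S$ have finite order. Fix $C$ and $\alpha\in(0,1)$ with $t_n(S)\le C2^{-\alpha n}$.

The matrix $\big(\delta^{-d}|Q\cap S^{-1}Q'|\big)_{Q,Q'\in\mathcal Q}$ is doubly stochastic. By Birkhoff's theorem, it is a convex combination of $J\le\delta^{-2d}$ permutations $\pi_\nu$ of $\mathcal Q$, with weights $\lambda_\nu>0$.

Cut every $Q\in\mathcal Q$ in the same way into slabs perpendicular to $e_1$, of widths $\lambda_\nu\delta$. Let $F$ translate the $\nu$-th slab of $Q$ onto the $\nu$-th slab of $\pi_\nu Q$. Then $F$ has finite order. It agrees with $S$ on each generation-$k$ cube that is not bad for $S$. A smaller cube can be bad for $F$ only if it meets a cut. Thus

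$$t_n(F)\le\min\{C2^{-\alpha k},\,2^{(2d+1)k-n}\}\qquad(n\ge k).\tag{7.1}$$

For each pair $Q,Q'$, the sets $E=Q\cap F^{-1}Q'$ and $E'=Q\cap S^{-1}Q'$ have equal measure. Define $a:E\to E'$ as follows. For $n=k,k+1,\dots$, match by translations as many unused generation-$n$ cubes contained in $E$ as possible with unused generation-$n$ cubes contained in $E'$.

After stage $n$, one of the two sets contains no unused generation-$n$ cube. Its unused part then lies in bad cubes of $F$ or of $S$, respectively. The two unused parts have equal measure. Summing over all pairs, we obtain a tame exchange $a$ of $Y$ that preserves each $Q\in\mathcal Q$ and satisfies

$$t_n(a)\le t_n(F)+t_n(S).$$

The map $Sa$ sends $F^{-1}Q'$ onto $Q'$. So $F(Sa)^{-1}$ also preserves each cube of $\mathcal Q$. Put $\chi=aF(Sa)^{-1}$. Then $\chi S=aFa^{-1}$ has finite order, and $t_n(\chi)\le3(t_n(F)+t_n(S))$.

Apply Proposition 4.1 in each cube of $\mathcal Q$. Lemma 2.1(c) and Minkowski's inequality give

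$$[\chi]_Y\le C\sum_{n\ge k}(n-k+1)^2t_n(\chi)^{1/p}.$$

Split the sum at $n=(2d+2)k$ and use (7.1). The result is $O(k^32^{-\alpha k/p})$, which tends to zero as $k\to\infty$. ∎

## 8. Exponential mixing

**Proposition 8.1.** There is $\chi\in G(Y)$ with $[\chi]_Y\le C(d,p)|Y|^{1/p}$ such that $T_2=\chi T_1$ is exponentially mixing.

*Proof.* A *column* of a cube is a box in it that has full length in the directions $e_2,\dots,e_d$. A *row* is a box that has full length in the direction $e_1$. A *diagonal map* is an affine map whose linear part is positive diagonal with determinant $1$.

Call a bijection of $Y$ *Markov* if $Y$ is partitioned into countably many columns of cubes of $\mathcal Q$, each sent by a diagonal map onto a row of a cube of $\mathcal Q$. These restrictions are its *branches*. A composition of Markov maps is Markov, with one branch for each pair of branches that pass through the same intermediate cube.

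*Step 1: turning exchanges into Markov maps.* Let $u:K\to K$ send $2^d$ equal columns onto the children of $K$ by diagonal maps. Let $v$ do the same for the $2^d$ rows with sides $1,\frac14,\frac12,\dots,\frac12$. By Theorem C, $u,v\in G(K)$.

Let $\mathcal P$ be a tame partition refining $\mathcal Q$. For $n\ge k$, let $u_n$ act as a scaled copy of $u$ in each generation-$n$ cube that strictly contains a cube of $\mathcal P$, and as the identity elsewhere. Put

$$U_{\mathcal P}=\lim_n u_n\cdots u_{k+1}u_k.$$

Define $V_{\mathcal P}$ in the same way from $v$. Let $m_n$ be the total measure of the cubes of $\mathcal P$ with side less than $2^{-n}$. By Lemma 2.1,

$$[U_{\mathcal P}]_Y+[V_{\mathcal P}]_Y\le C\sum_{n\ge k}m_n^{1/p}.\tag{8.1}$$

The map $u^{-1}$ sends a column of a child to a column of its parent. Hence, for $P\in\mathcal P$, the map $U_{\mathcal P}^{-1}$ sends $P$ diagonally onto a column of the cube of $\mathcal Q$ containing $P$. Likewise $V_{\mathcal P}^{-1}$ sends $P$ onto a row. So if $F$ is a tame exchange with partition $\mathcal P$, then

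$$\widehat F=V_{F\mathcal P}^{-1}\,F\,U_{\mathcal P}$$

is Markov.

*Step 2: the perturbation.* Fix a tame partition of $Y$ such that, on each cube, $S$ is a translation onto a dyadic cube, $r$ is constant, and the maps $T_1^j$, $j<N$, are Lipschitz with a common constant. Such a partition exists because $T_1$ is tame. Obtain $\mathcal P$ by subdividing its cubes larger than $\delta$ into cubes of side $\delta$. Put $U=U_{\mathcal P}$ and $V=V_{S\mathcal P}$. By (8.1), their costs tend to zero as $k\to\infty$. Fix $k$ so that both are at most $|Y|^{1/p}$.

Each $Q\in\mathcal Q$ has $2^d\ge2d$ grandchildren with closures in $Q$. Assign a different one to each face. For each pair of cubes of $\mathcal Q$ sharing a face, exchange the two grandchildren assigned to that face. Call the resulting permutation $\sigma$. The pairs split into $2d$ families of disjoint pairs, so Lemmas 3.2 and 2.1 give $[\sigma]_Y\le C|Y|^{1/p}$.

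Let $\Gamma=\widehat\sigma$, formed with the partition into grandchildren. By (8.1), $[\Gamma]_Y\le C|Y|^{1/p}$. The map $\Gamma$ has branches from each cube of $\mathcal Q$ to itself and to each neighbour. Every branch expands $e_1$ by a factor of at least $4$, and contracts each other coordinate direction by a factor of at least $4$.

Define

$$\chi=U\Gamma V^{-1},\qquad M=\Gamma\widehat S.$$

Then $\chi$ has the stated cost, $M$ is Markov, and $\chi S=UMU^{-1}$.

*Step 3: the Markov chain.* Regard each branch $e$ of $M$ as an edge from $e^-\in\mathcal Q$ to $e^+\in\mathcal Q$. Let $C_e$ be its column, and put $\mu_e=|C_e|/\delta^d$. The map $U$ sends $C_e$ diagonally into a cube of $\mathcal P$. Let $r_e$ be the value of $r$ on that cube.

The sets $T_1^jU(C_e)$, $0\le j<r_e$, partition $\Omega$. Let $Z_n(x)=(e,j)$ record which of them contains $T_2^nx$. For a path $e_0,\dots,e_l$, the column and row structure gives

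$$|\{x:M^ix\in C_{e_i},\ 0\le i\le l\}|=\delta^d\mu_{e_0}\cdots\mu_{e_l}.$$

Thus $(Z_n)_{n\in\mathbb Z}$ is a stationary Markov chain under Lebesgue measure. It moves from $(e,j)$ to $(e,j+1)$ if $j+1<r_e$. Otherwise it moves to $(f,0)$ with probability $\mu_f$, for each $f$ with $f^-=e^+$.

The definition $M=\Gamma\widehat S$ implies:

$(*)$ For each $Q'\in\mathcal Q$, there are edges to $Q'$ and to all its neighbours that have a common source and a common value of $r_e$.

Since $Y$ is face-connected, the underlying undirected graph is connected. At each vertex, the incoming edges have total weight $\sum|C_e|=\delta^d$, and so do the outgoing edges. Hence a set of vertices that no edge leaves is entered by no edge. The graph is therefore strongly connected, and the chain is irreducible.

Let $q$ be the period of the chain. It divides $\sum r_e$ along every closed path. So there is $\vartheta:\mathcal Q\to\mathbb Z/q$ with $\vartheta(e^+)=\vartheta(e^-)+r_e$. By $(*)$, $\vartheta$ agrees on neighbouring cubes, so it is constant. Then $q$ divides every $r_e$. Some $r_e$ equals $1$, so $q=1$.

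Let $\mathsf P$ be the transition matrix, and fix a state $z_*$. For each state $z$, we have $\mathsf P^n(z,z_*)>0$ for all large $n$. For $n\ge N$, the law $\mathsf P^n((e,j),\cdot)$ depends only on $(e^+,r_e-j)$, which takes finitely many values. Hence $\inf_z\mathsf P^{n_0}(z,z_*)>0$ for some $n_0$. This is Doeblin's condition. Writing $\nu$ for the stationary law, it gives

$$\sup_z\|\mathsf P^n(z,\cdot)-\nu\|_{TV}\le C\theta^n\quad\text{for some }\theta<1.\tag{8.2}$$

*Step 4: correlations.* The states $Z_n$ with $|n|\le lN$ determine the current level $j$ and the successive edges $e_{-l},\dots,e_l$. The corresponding cylinder of $M$ is a box in $C_{e_0}$ whose relative length in each direction is at most $4^{-l}$. Its image under $U$ is a box with sides at most $4^{-l}$, inside one cube of $\mathcal P$. The map $T_1^j$ is uniformly Lipschitz there. It follows that the states $Z_{-h},\dots,Z_h$ determine a point up to an error $C4^{-h/N}$.

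Let $f,g$ be Lipschitz, and put $h=\lfloor n/3\rfloor$. Let $f_h,g_h$ be their conditional expectations given $Z_{-h},\dots,Z_h$. Then $\|f-f_h\|_\infty\le C4^{-h/N}\|f\|_{W^{1,\infty}}$, and likewise for $g$. The function $f_h\circ T_2^n$ depends only on times at least $n-h$, and $g_h$ only on times at most $h$. The Markov property and (8.2) give

$$\Big|\int(f\circ T_2^n)g-\int f\int g\Big|\le Ce^{-\gamma n}\|f\|_{W^{1,\infty}}\|g\|_{W^{1,\infty}}.$$

Finally, let $f,g\in H^s$. Extend them if $\Omega=K$, and mollify at scale $\rho$. This changes the correlation by at most $C\rho^s\|f\|_{H^s}\|g\|_{H^s}$. The correlation of the mollified functions is at most $C\rho^{-d-2}e^{-\gamma n}\|f\|_{H^s}\|g\|_{H^s}$. Choosing $\rho=e^{-\gamma n/(s+d+2)}$ proves (1.1). ∎

## 9. Proofs of Theorems A and B

**Proof of Theorem A.** We first reduce to an analytic field with a null set of periodic points.

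On the torus, divergence-free trigonometric polynomials are dense in $W^{1,p}_\sigma$. On the cube, dilation and mollification show that smooth, compactly supported, divergence-free fields are dense. By the Poincaré lemma with compact supports, each is $\operatorname{div}\omega$ for an antisymmetric $\omega\in C_c^\infty(K)$. Put $\beta=\prod_i x_i(1-x_i)$, and approximate $\omega/\beta^2$ in $C^2(\overline K)$ by antisymmetric polynomial matrices $\Pi$. The polynomial fields $\operatorname{div}(\beta^2\Pi)$ are divergence-free, vanish on $\partial K$, and approximate $\operatorname{div}\omega$ in $C^1(\overline K)$.

Approximating also in time, we may assume that $b$ is analytic on $\mathbb T\times\overline\Omega$ and that $\int_0^1b_t\,dt\not\equiv0$. The map

$$(s,x)\mapsto T_{sb}^n(x)-x,$$

lifted to $\mathbb R^d$ in the torus case, is analytic. It is nonconstant, because its $s$-derivative at $s=0$ is $n\int_0^1b_t\,dt$. So it takes values in $\mathbb Z^d$ only on a null set. By Fubini's theorem, for almost every $s$ the periodic points of $T_{sb}$ form a null set. Replace $b$ by $sb$ for such an $s$ close to $1$.

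Let $X_t$ be the flow of $b$, and put $T=X_1$. Propositions 6.1, 7.1 and 8.1 give $\phi,\chi\in G(K)$ of arbitrarily small cost such that $\chi T\phi$ has whichever of the two properties we want.

Generate $\phi$ by a nearly optimal field $v$ run on $[0,\frac12]$. Generate $\chi$ by a nearly optimal field $w$ run on $[\frac12,1]$. Extend both by zero in time, and set

$$\tilde b_t=b_t+(X_t)_*v_t+(X_tT^{-1})_*w_t.$$

The maps $X_t$ and $T$ are smooth and preserve volume. Hence $\tilde b\in C(\mathbb T;W^{1,p}_\sigma)$, and by Poincaré's inequality

$$\sup_t\|\tilde b_t-b_t\|_{W^{1,p}}\le C_b\big([\phi]_K+[\chi]_K\big).$$

Let $X^v_t$ and $X^w_t$ be the flows of $v$ and $w$. By the chain rule and uniqueness, the flow of $\tilde b$ is $X_tX^v_t$ for $t\le\frac12$, and $X_tT^{-1}X^w_tT\phi$ for $t\ge\frac12$. Thus $T_{\tilde b}=\chi T\phi$. ∎

**Proof of Theorem B.** In case 1, $C(\mathbb T;W^{1,p}_\sigma)$ is dense in $\mathcal X$, so Theorem A gives both density statements.

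In case 2, $\mathcal X$ is closed in $L^1$ by lower semicontinuity. Smooth fields with $\sup_t\|\nabla b_t\|_p<M$ are dense in it. To approximate $b$, replace it by $\lambda b$ on the torus, or by $\lambda b(t,x_0+(x-x_0)/\lambda)$ on the cube with centre $x_0$, where $\lambda<1$ is close to $1$. Then mollify in space and time. For small $\varepsilon$, the perturbations of such a field given by Theorem A stay in $\mathcal X$. This gives both density statements.

The map $b\mapsto T_b$ is continuous from $\mathcal X$ into the group of measure-preserving bijections, with convergence in measure. In that topological group, the ergodic maps and the weakly mixing maps form $G_\delta$ sets [H]. Their preimages contain the exponentially mixing fields, so they are dense $G_\delta$ sets.

The rigid maps form the $G_\delta$ set

$$\bigcap_{k\ge1}\bigcup_{n\ge k}\Big\{T:\int\operatorname{dist}(T^nx,x)\,dx<1/k\Big\}.$$

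It contains the maps of finite order, so its preimage is also a dense $G_\delta$.

A rigid map is not mixing, since $|T^{-n_k}A\cap A|\to|A|$ for every $A$. For a rigid map, every finite partition $\xi$ is measurable with respect to $\bigvee_{n\ge1}T^{-n}\xi$, so the entropy is zero. Baire's theorem completes the proof. ∎
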